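# The complete list of elliptic solutions of a coupled φ⁴ model: superpositions with one, two and five poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare, Banerjee and Saxena found fifteen periodic solutions of a coupled $\phi^4$ model in which each field is a sum of two shifted Jacobi elliptic functions. We determine all doubly periodic solutions of this model, with no ansatz and no bound on the number of terms. We assume only that the coupling matrix is invertible and that each field acts on the other. Outside one classical decoupled case, a solution has one, two or five poles per period cell. The two-pole solutions form thirty-six families, which include the fifteen known ones. The five-pole solutions are new, and there are exactly three of them up to symmetries. One is real, smooth and periodic. It extends to a one-parameter family of solutions of a coupled nonlinear Schrödinger (NLS) model.

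## I. Introduction

A sum of solutions of a nonlinear equation is rarely a solution, yet many exact solutions turn out to be sums of displaced kinks or pulses. Following a kink-antikink identity of Tankeyev et al. [1], Khare and Saxena found such sums for several scalar equations [2] and, in hyperbolic form, for coupled equations [3]. Khare, Banerjee and Saxena [4] then obtained fifteen periodic two-term solutions of a coupled $\phi^4$ model. One-term solutions were known earlier [5], as were finite-gap elliptic solutions of the integrable Manakov system [6].

Is the list in [4] complete, and can more than two terms occur? The usual completeness arguments, due to Eremenko [7] and to Conte and Musette [8], require an equation with finitely many Laurent series. This fails for the couplings of [4], where the series contain a free coefficient even at fixed energy. For the cubic Hénon–Heiles system, which has a similar difficulty, Demina and Kudryashov [9] classified the elliptic solutions up to order six.

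In this paper we answer both questions with no restriction on the order. The main step is to construct two differential polynomials that stay finite at every pole shared by the two fields, whatever the free coefficient may be. Testing polynomials on families of Laurent series is an idea from algebraic integrability [10]. We also use the uniqueness argument of [7], and residue sums as in Hone's work [11].

Throughout, an *elliptic solution* is a pair of nonconstant meromorphic functions with a common period lattice. This covers all finite sums of shifted sn, cn and dn with a common scale and a common modulus $m\neq0,1$. Parameters and shifts may be complex. Poles are counted as distinct points in a primitive period cell of the pair $(\phi_1^2,\phi_2^2)$.

Section II gives the solutions and states the main theorem, which is proved in Section III. Section IV treats the coupled NLS model, and Section V lists open problems. Two calculations are placed in the appendices.

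## II. A Coupled φ⁴ Model

The model of [4] is
$$
\phi_1''=(a_1+b_1\phi_1^2+d_1\phi_2^2)\phi_1,\qquad
\phi_2''=(a_2+b_2\phi_1^2+d_2\phi_2^2)\phi_2 . \tag{1}
$$
We assume that
$$
b_2d_1\neq0,\qquad b_1d_2\neq b_2d_1 . \tag{2}
$$
This excludes one-way coupling and singular coupling matrices, such as Manakov's.

**Solution I (one pole)**

Let $e_i,e_j$ be half-period values of a Weierstrass function $\wp$, with $i=j$ allowed. Then
$$
\phi_1=A\sqrt{\wp-e_i},\qquad \phi_2=D\sqrt{\wp-e_j} \tag{3}
$$
solves Eq. (1), provided
$$
\begin{gathered}
b_1A^2+d_1D^2=b_2A^2+d_2D^2=2,\\
a_1=3e_i+d_1D^2(e_j-e_i),\qquad a_2=3e_j+b_2A^2(e_i-e_j).
\end{gathered}\tag{4}
$$
These are the familiar sn, cn and dn solutions [5].

**Solution II (the decoupled case)**

If $b_2=3b_1$, $d_1=3d_2$ and $a_1=a_2$, it is classical that $\psi_\pm=\sqrt{b_1}\,\phi_1\pm\sqrt{d_2}\,\phi_2$ separately satisfy $\psi''=a_1\psi+\psi^3$. Any two solutions with a common lattice can be used. The number of poles is unbounded: for $a_1=0$, take $\psi_-(x)=N\psi_+(Nx)$ with $N$ a large integer.

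**Solution III (two poles)**

Let $\xi(x)$ be a nonconstant solution of
$$
\xi'^2=P(\xi)=\xi^4+P_2\xi^2+P_1\xi+P_0, \tag{5}
$$
where $P$ has distinct roots $\xi_0,\dots,\xi_3$. Consider the nine elliptic functions
$$
f=\sqrt{(\xi-\xi_i)(\xi-\xi_j)}\quad(i<j),\qquad f=\xi-\xi_*\quad(P'(\xi_*)=0). \tag{6}
$$
Write $f^2=\xi^2-2\sigma\xi+\tau$. All nine obey
$$
f''=(3\xi^2+P_2+3\sigma^2-f^2)f . \tag{7}
$$
For the first six, put $g=\xi'/f$. Then $f'=(\xi-\sigma)g$, $g'=(\xi+\sigma)f$ and $f^2+g^2=2\xi^2+P_2+4\sigma^2$, which give Eq. (7). For the other three, divide $\xi''=P'(\xi)/2$ by $\xi-\xi_*$.

Take two of them, $f_1$ and $f_2$, with $\sigma_1\neq\sigma_2$. Then $\xi^2$ is a linear combination of $1,f_1^2,f_2^2$. Hence $\phi_1=Af_1$, $\phi_2=Df_2$ solves Eq. (1), provided
$$
\begin{gathered}
\begin{pmatrix}b_1A^2&d_1D^2\\ b_2A^2&d_2D^2\end{pmatrix}
=\frac1{\sigma_1-\sigma_2}\begin{pmatrix}-\sigma_1-2\sigma_2&3\sigma_1\\-3\sigma_2&2\sigma_1+\sigma_2\end{pmatrix},\\
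a_j=P_2+3\sigma_j^2+\frac{3(\sigma_2\tau_1-\sigma_1\tau_2)}{\sigma_1-\sigma_2}.
\end{gathered}\tag{8}
$$

To compare with [4], let $\chi=1/[1+B\,\mathrm{cn}^2(\beta x,m)]$, with $0<m<1$, $B>0$ and $B\neq m/(1-m)$. Then
$$
\chi'^2=\frac{4\beta^2}{B}\Pi(\chi),\qquad
\Pi=\chi(\chi-1)\,[(1+B)\chi-1]\,[(m-(1-m)B)\chi-m], \tag{9}
$$
so an affine function of $\chi$ satisfies Eq. (5). The six square roots in Eq. (6) are proportional to $\chi$ times sn, cn, dn, sn cn, sn dn and cn dn. Their fifteen pairs are the families of [4]. The other three functions are proportional to
$$
\frac1{1+B\,\mathrm{cn}^2(\beta x,m)}-\chi_*,\qquad \Pi'(\chi_*)=0, \tag{10}
$$
and are real by Rolle's theorem. They raise the number of pairs from 15 to 36.

The functions (10) are also superposed. Let zn be the Jacobi zeta function, which becomes tanh at $m=1$, and let $B=m\,\mathrm{sn}^2\Delta/\mathrm{dn}^2\Delta$. The addition theorem gives
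$$
\mathrm{zn}(\beta x+\Delta)-\mathrm{zn}(\beta x-\Delta)
=2\,\mathrm{zn}\,\Delta-\frac{2\,\mathrm{cn}\Delta\,\mathrm{dn}\Delta}{\mathrm{sn}\Delta}\,[(1+B)\chi-1]. \tag{11}
$$
Thus Eq. (10) is a periodic kink-antikink pair on a constant background. At $m=1$ it gives the profiles of Solution VII of [3].

**Solution IV (five poles)**

Let $h$ be a root of
$$
p(h)=5h^3-450h^2+3648h-800 . \tag{12}
$$
Let $y(x)$ be a nonconstant solution of $y'^2=(4y-h)(y^2-h)+h^2$. With $q=y^2-h$, put
$$
U^2=10y-\frac{25}{6}(h-4)+\frac{20hy}{q}+\frac{4h^3}{q^2},\qquad V=\frac{2h^{3/2}}{q}. \tag{13}
$$
Appendix A shows that $U$ is single-valued and that $\phi_1=AU(\beta x)$, $\phi_2=DV(\beta x)$ solves Eq. (1), provided
$$
\begin{gathered}
a_1=(h-5)\beta^2,\qquad a_2=(h-20)\beta^2,\\
b_2=6b_1,\qquad 4d_1=9d_2,\qquad 5b_1A^2=\beta^2,\qquad 5d_2D^2=4\beta^2 .
\end{gathered}\tag{14}
$$

The roots of $p$ lie in $(0,\tfrac14)$, $(8,9)$ and $(81,82)$. The cubic in $y$ has discriminant $8h^3(h^2-142h+128)$, which is nonzero on these intervals, so $y$ is elliptic. Both fields have poles at the four zeros of $q$, and $U$ has a fifth at the pole of $y$. By Hermite's decomposition into simple elements, $U$ and $V$ are superpositions of five and four shifted Jacobi functions. Here zn, an additive constant and complex shifts are allowed.

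The smallest root $h_0$ gives a real solution. For $0<h<2/3$, the cubic in $y$ is positive at $0$ and $\sqrt h$ and negative at $h$. So for suitable $x_0$ and real $x$, the function $y(ix+x_0)$ oscillates between two roots in $(0,\sqrt h)$, where $q\neq0$. At $y=h$ we have
$$
U^2=(V+5\sqrt h)^2+\tfrac{50}{3}-\tfrac{115}{6}h>0 . \tag{15}
$$
For $h=h_0$ the function $U^2$ has only double zeros, so it remains nonnegative. Taking $\beta=i$, we obtain a real, smooth, periodic solution with $a_1,a_2>0$ and all four couplings negative.

We can now state the main result.

**Theorem.** *Assume Eq. (2). Up to a translation of $x$ and an exchange of the fields, every elliptic solution of Eq. (1) is one of Solutions I–IV. In particular, outside the decoupled case it has one, two or five poles per cell.*

## III. Completeness of the Solutions

We repeatedly use the fact that an elliptic function without poles is constant. In local expansions the pole is placed at $x=0$.

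### A. Common poles and lone poles

By Eq. (2), each $\phi_j^2$ is a linear combination of $1$, $\phi_1''/\phi_1$ and $\phi_2''/\phi_2$. These are $O(x^{-2})$, so all poles of $\phi_j$ are simple.

Call a pole *common* if both fields are singular there, and *lone* otherwise. At a lone pole of $\phi_1$, the field $\phi_2$ has a zero of order $k$, where $k(k-1)=2b_2/b_1\neq0$. Thus $k\ge2$, and likewise with the fields exchanged. If all poles were lone, $\phi_1\phi_2$ would have zeros and no poles, which is impossible. So there is a common pole.

Its residues satisfy $b_jr_1^2+d_jr_2^2=2$ for $j=1,2$, which fixes $r_1^2$ and $r_2^2$. Put $U=\phi_1/r_1$, $V=\phi_2/r_2$, $F=U^2$, $G=V^2$, $X=b_1r_1^2$ and $Y=d_2r_2^2$. Then $U''=Q_1U$ and $V''=Q_2V$, where
$$
Q_1=a_1+XF+(2-X)G,\qquad Q_2=a_2+(2-Y)F+YG . \tag{16}
$$
By Eq. (2), none of $X$, $Y$, $X+Y$ equals 2. At a lone pole of $U$ we have $k(k-1)=2(2-Y)/X$, so in fact $k\ge3$.

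At a common pole write $U=\pm x^{-1}(1+U_1x+U_2x^2+\cdots)$, and similarly for $V$. The recurrence for $(U_j,V_j)$ has the matrix
$$
j(j-3)\,\mathbb 1-2\begin{pmatrix}X&2-X\\2-Y&Y\end{pmatrix}, \tag{17}
$$
whose eigenvalues are $(j+1)(j-4)$ and $(j-1)(j-2)-2(X+Y-1)$.

**The case $X+Y\neq1$.** Here $U_1=V_1=U_3=V_3=0$, and $U_2,V_2$ are the same at all common poles. So
$$U''V-UV''+2(U_2-V_2)UV$$
is regular at common poles. At a lone pole its order is exactly $k-3\geq0$. It is therefore constant, and every lone pole has $k=3$.

If both fields had lone poles, we would get $X=Y=1/2$, contrary to assumption. So we may suppose that $V$ has none. Then $V''-2V^3+6V_2V$ has no poles and vanishes at the common poles, so it is zero. By Eq. (16), $F-G$ is constant.

Whenever $F-G$ is constant, $U''=(\mathrm{const}+2U^2)U$, which gives $F=\wp-e_i$. Since $G$ has no simple zeros, $G=\wp-e_j$. This is Solution I.

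### B. The resonant case $X+Y=1$

Now $Q_1+F-a_1=Q_2+G-a_2=(1+X)F+(2-X)G$. At a common pole,
$$Q_1+F=3x^{-2}+3U_1^2+O(x),\qquad Q_2+G=3x^{-2}+3V_1^2+O(x).$$
Comparing coefficients gives, for some $\theta$,
$$
(U_1,V_1)=\theta\,(X-2,\,X+1),\qquad a_1-a_2=9(1-2X)\theta^2 . \tag{18}
$$
If $X=1/2$, then $a_1=a_2$ and we have Solution II.

Let $X\neq1/2$. A lone pole of $U$ requires $X=2/[(k-2)(k+1)]$, so $k\ge4$ and $0<X\le1/5$. A lone pole of $V$ similarly requires $4/5\le X<1$. By exchanging the fields we may assume $X\neq0$ and $X\notin[4/5,1)$. Then only $U$ can have lone poles.

Define
$$
W=\frac X2(F-G)+\frac{a_1}3,\quad \mu=\frac{2(1+X)}{3X},\quad \lambda=a_2-\mu a_1,\quad \gamma=2X(a_1-a_2).
$$
Our assumptions imply $\mu\notin\{0,1,\tfrac32,2\}$. We have
$$V''=(2G+3\mu W+\lambda)V, \tag{19a}$$
$$W'''=12WW'+6GW'+\gamma G', \tag{19b}$$
$$W''=6W^2+6WG+\gamma G-\tfrac2\mu\,(V'^2-G^2-\lambda G)-10u . \tag{19c}$$
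Equation (19a) restates $V''=Q_2V$. Equation (19b) is the difference of $F'''=4Q_1F'+2Q_1'F$ and $G'''=4Q_2G'+2Q_2'G$. Equation (19c) is its integral, with constant $u$, because $(V'^2-G^2-\lambda G)'=3\mu WG'$.

At a common pole, $W$ has residue $-3X\theta$, and Eq. (18) gives $\gamma=3(\mu-2)(3X\theta)^2$. At a lone pole, $3\mu=k(k-1)$, $W\sim x^{-2}$ and $G\sim nx^{2k}$ with $n\neq0$. Hence there
$$
W''-6W^2+10u=-\frac{6n}{k-1}\,x^{2k-2}+\cdots. \tag{20}
$$

If $\gamma=0$, then $W$ is regular at common poles. The left side of Eq. (20) has no poles and is constant, which rules out lone poles. So $W$ is constant and we have Solution I.

If $\gamma\neq0$, we rescale $(U,V)\to c\,(U,V)(cx)$ so that $\gamma=3(\mu-2)$. At each common pole $W$ then has residue $-\epsilon$, with $\epsilon=\pm1$. We keep this normalization from now on.

### C. Two functions that are regular at the common poles

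Put
$$C=\frac\lambda3-\frac{\mu^2}4,\quad E=C+\frac{\mu(\mu-2)}2,\quad Z=G+\mu W+C,\quad R=W^2-G .$$
Equations (19), together with $G''=2V'^2+2Q_2G$, give
$$W'''=6(Z-E)W'-3(\mu-2)(W^2-Z)', \tag{21a}$$
$$Z''=6Z^2-6\mu(\mu-1)R-12\mu CW-6C^2-10\mu u . \tag{21b}$$

At a common pole, replace $x$ by $\epsilon x$. Equation (19a) gives $V_1=\mu/2$. Since $3Z=Q_2+G-3\mu^2/4$, we can write
$$
\begin{aligned}
W&=-x^{-1}+(s-\tfrac\mu2)+W_1x+W_2x^2+W_3x^3+\cdots,\\
Z&=x^{-2}+Z_1x+Z_2x^2+\cdots,\qquad R=-2s\,x^{-1}+R_0+\cdots .
\end{aligned}
$$
Here $s$ is the free coefficient, and it may vary from pole to pole. Substitution in Eqs. (21), through order $x^0$, yields
$$
\begin{aligned}
W_1&=(\mu-2)s+C, & Z_1&=-2W_2=-\mu[(\mu-1)s+C],\\
2W_3&=W_1^2-Z_2, & R_0&=s^2-2(\mu-2)s-\lambda/3,
\end{aligned}\tag{22a}
$$
$$5Z_2=3\mu(\mu-1)R_0+3\mu C(2s-\mu)+3C^2+5\mu u. \tag{22b}$$
It follows that
$$
\begin{aligned}
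W'^2-Z^2&=2W_1x^{-2}-4Z_1x^{-1}+4W_1^2-5Z_2+O(x),\\
S:=W''-2ZW&=(\mu-2s)x^{-2}-2W_1x^{-1}+2Z_1+O(x),\\
L:=S-\mu Z+(W+\tfrac\mu2)R-(C-\tfrac{\mu^2}4)W&=-3s^2x^{-1}+O(1).
\end{aligned}
$$
All singular terms therefore cancel in
$$
\mathcal I=W'^2-Z^2+(\mu-2)S-2EZ+(\mu^2+2\mu-4)R+2(\mu+2)CW . \tag{23}
$$
The value of $\mathcal I$ at the pole is $c_2s^2+c_1s+c_0$, where
$$
\begin{gathered}
c_2=(2\mu-3)(\mu-4),\qquad c_1=4(\mu-3)C+2(\mu-2)^3,\\
c_0=C^2+2\mu C+(2\mu^2-5\mu+4)\lambda/3-5\mu u .
\end{gathered}
$$
The residues then also cancel in
$$
\mathcal J=W(\mathcal I-c_0)-\tfrac12c_1R-\tfrac13c_2L . \tag{24}
$$
Neither formula involves $s$, and both are unchanged under $x\to-x$. Hence $\mathcal I$ and $\mathcal J$ are regular at every common pole. This conclusion uses only Eqs. (19) and the fact that $V$ and $W$ have simple poles with residues $\pm1$.

### D. Solutions without lone poles

In this case $\mathcal I$ is constant. We first show that $s$ is the same at all poles.

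If $c_2=c_1=0$, then $\mu=4$ and $\lambda=0$. Equations (19c) and (23) give $\mathcal I-c_0=W'^2-V'^2$, and the left side is zero. So $V=\pm W+\mathrm{const}$, and $R$ is an affine function of $W$. The ratio $2s$ of their residues is then the same at all poles.

Otherwise $s$ takes at most two values. Suppose that it takes two. The pair $(\epsilon,s)$ fixes $U_j,V_j$ for $j\le4$ by Eqs. (22), and for $j\ge5$ by Eq. (17). Poles with the same pair therefore differ by a period of $(F,G)$. The residue theorem for $W$ and $R$ gives $\sum\epsilon=\sum\epsilon s=0$. Thus each value of $s$ occurs exactly once with each sign.

Two poles with equal $s$ and opposite $\epsilon$ have mirror-image expansions, so $F$ and $G$ are even about their midpoint. With that point as origin, the four poles are $\pm x_1,\pm x_2$, and
$$Z=\sum_{j=1,2}[\wp(x-x_j)+\wp(x+x_j)]+\mathrm{const}.$$
The constant term of $Z$ vanishes at both $x_1$ and $x_2$, so $\wp(2x_1)=\wp(2x_2)$. Hence one of $x_1\pm x_2$ is a half period $\omega$ of $(F,G)$, and $Z(x+\omega)=Z(x)$.

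The function $\widetilde W(x)=W(x+\omega)$ differs from $W$, since $\omega$ is not a period of $(F,G)$. Both satisfy Eqs. (21) with the same $Z$. Because $R=W^2+\mu W+C-Z$, Eq. (21b) is quadratic in $W$, and it shows that $W+\widetilde W$ is constant. Adding the two copies of Eq. (21a) now shows that $W^2+\widetilde W^2-2Z$ is constant. So $R$ is affine in $W$ and $s$ takes one value, a contradiction.

Since $s$ takes one value, $R-2sW$ has no poles and is constant. Thus $F$ and $G$ are monic quadratics in $W$ with different linear terms. Equation (19b) integrates to show that $W'^2$ is a monic quartic in $W$. Its roots are distinct because $W$ is elliptic. So a shift $\xi$ of $W$ satisfies Eq. (5).

If the quadratic $G$ has distinct roots, both are roots of $P$, because $G(x)$ has no simple zeros. If it has a double root $\xi_*$, then $P'(\xi_*)=0$, because $V''$ vanishes wherever $V$ does. The same holds for $F$. Finally, Eq. (8) is forced because $1,F,G$ are linearly independent. This is Solution III.

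### E. Solutions with lone poles

At a lone pole, Eqs. (19a) and (19c) determine the series recursively. The coefficient of $x^{k+j}$ in $V$ is found by dividing by $j(j+2k-1)$. The coefficient of $x^j$ in $W$ is found by dividing by $(j-4)(j+3)$. So the only free data are $n$ and the coefficient $v$ of $x^4$ in $W$. All coefficients of $W$ and $G$ are polynomials in $\lambda,u,v,n$ over $\mathbb Q$.

Let $w=x^{-2}+ux^2+vx^4+\cdots$ solve $w'^2=4w^3-20uw-28v$. By Eq. (20),
$$
W=w+\rho x^{2k}+\cdots,\qquad \rho=-\frac{3n}{(k-1)(k-2)(2k+3)}\neq0 .
$$
With $e=a_1/3$, substitution gives
$$
M:=2FF''-F'^2-4Q_1F^2=-\frac4{X^2}(4e^3-20ue-28v)+O(x^{2k-4}). \tag{25}
$$
Since $M=4U^3(U''-Q_1U)=0$, we obtain
$$
4e^3=20ue+28v . \tag{26}
$$
In particular, $v$ and $w$ are the same at all lone poles.

Assign weight 1 to $\partial=d/dx$ and weight 2 to $W,G,\lambda$. Assign weights $4,6,2k+2$ to $u,v,n$. Equations (19) are homogeneous apart from the $\gamma$ terms, which have lower weight. Expanding Eqs. (23) and (24) gives
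$$
\begin{aligned}
\mathcal I&=W'^2+(\mu-2)W''-2(\mu-1)(\mu-2)W^2-4(\mu-1)WG-G^2+\cdots,\\
\mathcal J&=W\mathcal I-\tfrac13c_2(W^3+W''-3WG)+\cdots .
\end{aligned}\tag{27}
$$
The omitted terms in $\mathcal I$ are multiples of $W,G,1$, of total weight at most 4. Those in $\mathcal J$ are multiples of $W^2,W,G,1$, of total weight at most 6. Define
$$\Psi=\mathcal I''-42\mathcal J-\tfrac12(\mu-4)(36\mu-65)\,\mathcal I .$$

Let $\mathcal I^0$ and $\Psi^0$ be the results of setting $W=w$ and $G=0$. We use
$$
\begin{gathered}
w''=6w^2-10u,\qquad w''''=120w^3-360uw-336v,\\
(w'^2)''=168w^4-720uw^2-672vw+200u^2 .
\end{gathered}
$$
Then $\mathcal I^0$ is cubic in $w$, while the $w^4$ and $w^3$ terms of $\Psi^0$ cancel. So, up to additive constants, $\mathcal I^0=\mathcal D_1w$ and $\Psi^0=\mathcal D_2w$, where
$$
\mathcal D_1=\tfrac1{30}\partial^4+\kappa\,\partial^2+(-8u+\cdots),\qquad
\mathcal D_2=(20u+\cdots)\partial^2+(504v+\cdots). \tag{28}
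$$
Here $\kappa=-(\mu-2)(\mu-4)/3$, and the dots are constants of lower weight.

Write $\delta\mathcal I=\mathcal I-\mathcal I^0$, and similarly for the other quantities. The leading terms are
$$
\begin{gathered}
\delta\mathcal I\sim-8k\rho\,x^{2k-4},\qquad \delta\mathcal J\sim(4-8k)\rho\,x^{2k-6},\\
\delta\Psi\sim-8(2k+3)(2k^2-12k+7)\rho\,x^{2k-6}.
\end{gathered}\tag{29}
$$
Now consider $\Theta=\mathcal D_1\Psi-\mathcal D_2\mathcal I$, which is regular at common poles. The two operators commute, so at a lone pole
$$
\Theta=\mathrm{const}+\mathcal D_1\delta\Psi-\mathcal D_2\delta\mathcal I, \tag{30}
$$
which is regular as well. Hence $\Theta$ is constant, and its Taylor coefficients $\Theta_j$ at the lone pole vanish for $j>0$. Each such $\Theta_j$ is $\rho$ times a polynomial in $\lambda,u,v,n$ of weight at most $10+j-2k$.

**Case I: $k\ge6$.** By Eqs. (28) and (29), $\Theta_{2k-10}\neq0$. There is no solution.

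**Case II: $k=5$.** Here $X=1/9$ and $a_1-a_2=63$, so $\lambda=-63-17e$. Appendix B gives
$$\Theta_2=12n\left(\tfrac{42}{55}\lambda-\tfrac{6272}{9}\right).$$
Hence $\lambda=24640/27$ and $e=-26341/(27\cdot17)$, where $17\nmid26341$.

Let $\mathcal O$ be the ring of rationals with denominator prime to 17. For this value of $\lambda$, Appendix B also gives
$$\Theta_4=\rho\,(241920\,u+\eta_0),\qquad \Theta_6=\rho\,(1875328\,v+\eta_1u+\eta_2),$$
with all $17\eta_i\in\mathcal O$. The two displayed integers are prime to 17, so $17u$ and $17^2v$ lie in $\mathcal O$. Thus $17^2(20ue+28v)\in\mathcal O$, whereas $17^2\cdot4e^3\notin\mathcal O$. This contradicts Eq. (26), so there is no solution.

**Case III: $k=4$.** Here $X=1/5$, $\mu=4$ and $a_1-a_2=15$. By the weight bound,
$$
\Theta_2/\rho=\alpha_1u+\pi_1(\lambda),\quad \Theta_4/\rho=\alpha_2v+\pi_2(\lambda,u),\quad \Theta_8/\rho=\alpha_3\rho+\pi_3(\lambda,u,v),
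$$
with fixed polynomials $\pi_i$ and numbers $\alpha_i$. Appendix B shows that every $\alpha_i$ is nonzero. So $u,v,n$ are fixed polynomials in $\lambda$.

Appendix A exhibits a solution of Eqs. (19) with $\lambda=-3h$, for all but finitely many $h$. It has one lone pole per cell, and its other poles are of the kind treated in Section III C. Its $\Theta$ is therefore constant too. This identifies the three polynomials:
$$
20u=44h+\frac{h^2}{12},\qquad 28v=\frac{h^3}{216}-\frac{19h^2}{3},\qquad n=4h^3 . \tag{31}
$$
Since $a_1=h-5$, we find
$$
4e^3-20ue-28v=\tfrac5{216}\,p(h). \tag{32}
$$
Equation (26) now forces $p(h)=0$. The functions $W,G$ of our solution have the same Laurent series as those of Appendix A, so they coincide. This is Solution IV, and the theorem is proved. ∎

## IV. Periodic Solutions of a Coupled NLS Model

Consider, as in [4],
$$
iu_{jt}+u_{jxx}+6\left(g_{j1}|u_1|^2+g_{j2}|u_2|^2\right)u_j=0,\qquad j=1,2. \tag{33}
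$$
For $u_j=e^{i\omega_jt}\phi_j(x)$ with real $\phi_j$, this is Eq. (1) with $a_j=\omega_j$, $b_j=-6g_{j1}$ and $d_j=-6g_{j2}$. So the theorem lists all standing waves with real elliptic profiles when $g_{12}g_{21}\neq0$ and $\det(g_{ij})\neq0$.

A nontrivial phase turns Solution IV into a continuous family. Take $30(g_{11},g_{12},g_{21},g_{22})=(1,9,6,4)$ and $h_0<h<2/3$, so that $p(h)>0$. Evaluate $F=U^2$ and $V$ in Eq. (13) on the real periodic function $y(ix+x_0)$. Then
$$
u_1=\sqrt F\,\exp\!\Big[i(5-h)t+iJ\!\int\!\frac{dx}{F}\Big],\qquad u_2=Ve^{i(20-h)t} \tag{34}
$$
is a smooth solution of Eq. (33), provided $216J^2=125\,p(h)$.

Indeed, under $x\to ix$, Eq. (A3) becomes $2FF_{xx}-F_x^2+4Q_1F^2=4J^2$. This is the amplitude equation for $u_1$. It also shows that $F$ has no real zero, so $F>0$ by Eq. (15). The equation for $u_2$ follows from Eq. (19a).

## V. Conclusion and Open Problems

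Under Eq. (2) we have found every elliptic solution of the coupled $\phi^4$ model. The fifteen families of [4] belong to a set of thirty-six. Outside the decoupled case, more than two poles occur only in the three solutions given by Eqs. (12)–(14). Several questions remain.

1. What is the corresponding list when Eq. (2) fails? Poles of higher order can then occur [4].
2. The proof uses double periodicity and does not classify hyperbolic solutions. Are there hyperbolic superpositions that are not limits of Solutions I–IV?
3. Are the solutions built from Eq. (10), or the waves (34), stable?
4. How does the largest possible number of poles depend on the number of fields?

## Appendix A: The Five-Pole Family

Let $h$ be any number with $h(h^2-142h+128)\neq0$. Take $y,q,V$ as in Solution IV, and set
$$
W=y-\frac h{12}+\frac{2hy}{q},\qquad \mu=4,\quad\gamma=6,\quad\lambda=-3h . \tag{A1}
$$
The equation for $y$ gives
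$$y''=6q+4h-hy,\quad q'^2=4[(4y-h)q^2+4hyq+h^3],\quad q''=(20y-4h)q+8hy .$$
Hence
$$
\begin{aligned}
V''/V&=12y-4h+24hy/q+8h^3/q^2,\\
W''&=6q+8h-hy+(48-2y)h^2/q+(48-8y)h^3/q^2+16h^4y/q^3,\\
V'^2-G^2-\lambda G&=(64y-4h)h^3/q^2+64h^4y/q^3 .
\end{aligned}\tag{A2}
$$
The first line is Eq. (19a). The other two give Eq. (19c) with $10u=22h+h^2/24$, and Eq. (19b) follows. At the zeros of $q$ we have $y'=\pm h$, so $V$ and $W$ have residues $\pm1$.

Also $y=\wp+h/12$, with $g_2=4h+h^2/12$ and $g_3=h^3/216-5h^2/3$. Near the pole of $y$,
$$W=\wp+2hx^2-\tfrac16h^2x^4+O(x^6),\qquad G\sim4h^3x^8 .$$
This gives Eq. (31).

Finally, put $X=1/5$, $a_1=h-5$, $a_2=h-20$ and $F=G+10(W-a_1/3)$. This $F$ is the expression for $U^2$ in Eq. (13). Equations (19a) and (19b) imply $F'''=4Q_1F'+2Q_1'F$, so $M$ is constant. By Eqs. (25) and (32),
$$
2FF''-F'^2-4Q_1F^2=-\tfrac{125}{54}\,p(h). \tag{A3}
$$
If $p(h)=0$, then $F'=0$ at each zero of $F$. There $F''\neq0$, since otherwise the linear third-order equation would force $F\equiv0$. All zeros and poles of $F$ are thus double. So $U=\sqrt F$ is elliptic, and $U''=Q_1U$.

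## Appendix B: Coefficients at a Lone Pole

**Terms of top weight.** To find the numerical coefficients of $u$, $v$ and $\rho$ in Cases II and III, we may set $\lambda=\gamma=0$ and drop all terms of lower weight. Then $\mathcal I=W'^2$, $\mathcal J=WW'^2$, $\Psi=\mathcal I''-42\mathcal J$, and
$$\mathcal D_1=\partial^4/30-8u,\qquad \mathcal D_2=20u\,\partial^2+504v.$$
To first order in $n$, Eqs. (19) read $V''=k(k-1)wV$ and $\delta W'''=12(w\,\delta W)'+6w'G$. They give
$$
\begin{aligned}
k=4:&\quad G=-22\rho x^8(1+\tfrac6{11}ux^4+\tfrac4{13}vx^6+\cdots), & r&=-\tfrac{164}{1105},\\
k=5:&\quad G=-52\rho x^{10}(1+\tfrac{10}{13}ux^4+\tfrac49vx^6+\cdots), & r&=-\tfrac{43}{171},
\end{aligned}
$$
where in both cases $\delta W=\rho x^{2k}(1+rvx^6+\cdots)$. Therefore
$$
\begin{aligned}
\delta\mathcal I&=\rho x^{2k-4}\{-8k+8kux^4+[16k-(8k+24)r]vx^6+\cdots\},\\
\delta\mathcal J&=\rho x^{2k-6}\{4-8k-8ux^4+[8k-16-(8k+20)r]vx^6+\cdots\}.
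\end{aligned}
$$

For $k=5$ we get $\delta\Psi=\rho(312x^4+3936ux^8+\frac{33128}{3}vx^{10}+\cdots)$. The coefficients of $u$ in $\Theta_4/\rho$ and of $v$ in $\Theta_6/\rho$ are
$$56\cdot3936-8\cdot312+600\cdot40=241920,\qquad 56\cdot33128+504\cdot40=1875328 .$$

For $k=4$ we get $\delta\Psi=\rho[792x^2+2128ux^6+(5088-2856r)vx^8+\cdots]$. Hence
$$\alpha_1=12\cdot2128-8\cdot792+240\cdot32=26880,\qquad \alpha_2=56(5088-2856r)+504\cdot32>0 .$$

To find $\alpha_3$, also set $u=v=0$, and write $z=\rho x^{10}$. Equations (19a) and (19b) give
$$V\propto x^4\left(1-\tfrac{16}{85}z+\cdots\right),\qquad W=x^{-2}(1+z+\tilde rz^2+\cdots),\qquad \tilde r=-\tfrac{134}{595}.$$
The $z^2$ coefficients of $x^6\mathcal I$ and $x^8\mathcal J$ are $64-72\tilde r$ and $32-68\tilde r$. Thus
$$\alpha_3=396\,(10304-10248\,\tilde r)>0.$$

**The coefficient $\Theta_2$ for $k=5$.** We now keep all terms, with $\mu=20/3$, $\gamma=14$, $\kappa=-112/27$ and $n=-52\rho$. Equations (19a) and (19b) give
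$$G=nx^{10}(1+\tfrac1{11}\lambda x^2+\cdots),\qquad \delta W=\rho x^{10}+\rho_1x^{12}+\cdots,$$
with $1200\rho_1=n(140-\tfrac{12}{11}\lambda)$. By Eq. (27),
$$
\begin{aligned}
\delta\mathcal I&=-40\rho x^6+(\tfrac{13436}{9}\rho-48\rho_1)x^8+\cdots,\\
\delta\mathcal J&=-36\rho x^4+(\tfrac{12964}{9}\rho-44\rho_1)x^6+\cdots,\\
\delta\Psi&=312\rho x^4+(\tfrac{291928}{9}\rho-840\rho_1)x^6+\cdots .
\end{aligned}
$$
Hence $\Theta_2=12(\tfrac{291928}{9}\rho-840\rho_1+312\kappa\rho)$, which is the value used in Case II.

**Denominators for $k=5$.** For $\lambda=24640/27$, all coefficients in $\mathcal I,\mathcal J,\Psi,\mathcal D_1,\mathcal D_2$ lie in $\mathcal O[u,v]$. The quantities $\Theta_4$ and $\Theta_6$ involve $w$ only through $x^4$. They depend linearly on the coefficients of $\delta W$ and $G$ through $x^{16}$.

To reach that order, the recurrence for $V$ divides by 22, 52 and 90. The recurrence for $\delta W$ is linear to this order and divides by 78, 120, 170 and 228. Only 170 contains the prime 17, and it contains it once. Therefore $17\eta_i\in\mathcal O$.
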